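# Shortest paths in intersection graphs of low union complexity: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Berg, Jansen and Lamme showed that single-source shortest paths in the unweighted intersection graph of $n$ constant-complexity planar objects with union complexity $U(n)$ can be found in $O(\lambda_{s+2}(U(n))\log^2 n)$ expected time. We give a short, self-contained proof of the stronger bound $O(U(n)\log^2 n)$. The only geometric subroutine is a randomized incremental trapezoidal decomposition, stopped locally as soon as a trapezoid is covered eleven times.

## 1. Introduction

Let $\mathcal D$ be a set of $n\ge 2$ objects in the plane. Its *intersection graph* joins two objects if they intersect. The single-source shortest-path problem (SSSP) asks for the hop distance from a given object to every other object, and a shortest-path tree.

**Known results.** For disks, Klost [11] obtained $O(n\log^2 n)$ time. Brewer and Wang [6] and de Berg and Cabello [3] improved this to $O(n\log n)$, and [3] also gives $O(n\log^2 n)$ for fat triangles.

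For general constant-complexity objects, the best previous result is the main theorem of de Berg, Jansen and Lamme [5, Theorem 1]: SSSP takes $O(\lambda_{s+2}(U(n))\log^2 n)$ expected time. Here $U(k)$ bounds the complexity of the union of any $k$ objects, two boundary arcs meet at most $s$ times, and $\lambda_{s+2}(N)\ge N$ is the Davenport–Schinzel function.

Theirs is the only proof we know of. It builds a random stacking of the objects and removes the holes from its faces. It then adapts the red–blue intersection algorithm of Har-Peled and Sharir [9] and applies it in three places. Each level of the search also needs union computations, point location, a search in a dual graph, and a topological lemma.

**Our result.** We need none of these steps, and we lose no Davenport–Schinzel factor.

> **Theorem.** Let $\mathcal D$ be a set of $n$ constant-complexity objects. Let $u\ge1$ be such that, for every $k$, the union of any $k$ of them has complexity at most $uk$. Then SSSP in the intersection graph of $\mathcal D$ can be solved in $O(un\log^2 n)$ expected time.

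The algorithm is always correct and does not need to know $u$.

Under the usual convention that $U(k)\ge k$ and $U(k)/k$ is nondecreasing, take $u=U(n)/n$. The time is then $O(U(n)\log^2 n)$, which implies the theorem of [5]. (The same convention is implicit in [5], in its Clarkson–Shor bound and its sums over levels.) By the known union bounds [10, 2], the expected time is

- $O(n\log^2 n)$ for pseudodisks, and
- $O(n\,2^{O(\log^* n)}\log^2 n)$ for locally fat objects.

Unlike [5], we also allow objects that have holes or are disconnected.

**What is new.** Following [11, 3, 5], we compute each breadth-first level by selecting candidates and testing which of them meet the previous level. As in [5], the candidates come from cells that each lie inside one object. A similar idea underlies the spanners of Chan and Huang [7].

The new ingredient is the test. We build cells so that, for every fixed point, *at least half of the objects containing the point are expected to contain its whole cell*. An object that contains a cell intersects every object that meets the cell. We report these evident intersections, delete the reported candidates, and rebuild. After an expected $O(\log n)$ rounds nothing is left to find.

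The construction of the cells uses classical ideas: incremental construction of shallow levels [12, 1], Clarkson–Shor sampling [8, 14], and backwards analysis [13], [4, §9.5]. We include its full analysis.

## 2. Conventions

An *object* is a compact region bounded by disjoint Jordan curves, which together consist of $O(1)$ $x$-monotone algebraic arcs of constant degree. The objects of [5] are those with one boundary curve.

As in [5], we use the real RAM with constant-time basic operations on arcs, and we assume general position: boundaries meet only in proper crossings, and no three share a point. A *vertex* is an arc endpoint or a crossing of two boundaries. By choosing generic coordinate axes and recutting the arcs, we may assume that distinct vertices have distinct $x$-coordinates.

A point is *generic* if it lies on no boundary and on no vertical line through a vertex of $\mathcal D$. Two intersecting objects share a nonempty open set, so they share a generic point.

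For $S\subseteq\mathcal D$, draw the boundaries of the objects in $S$. From every vertex of $S$, extend a vertical *wall* up and down until it hits a boundary, or to infinity. The resulting open regions are the *trapezoids* of the vertical decomposition $\mathrm{VD}(S)$. We use three elementary properties.

- **(V1)** Each object of $S$ either contains a given trapezoid of $\mathrm{VD}(S)$ or is disjoint from it.
- **(V2)** A trapezoid $\tau\in\mathrm{VD}(S)$ is determined by a top arc, a bottom arc, a left vertex and a right vertex, some of which may be absent. These come from at most six objects, its *definers*. If $D\in S$ is not a definer, then $\tau\in\mathrm{VD}(S\setminus\{D\})$.
- **(V3)** If the boundary of a new object $D$ misses $\tau\in\mathrm{VD}(S)$, then $\tau\in\mathrm{VD}(S\cup\{D\})$.

Whether an object meets a trapezoid, and whether it contains it, can be tested in constant time.

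## 3. The cells

> **Lemma 1.** Let $X\subseteq\mathcal D$ have $m\ge1$ objects. In $O(um\log n)$ expected time we can compute a random family of disjoint trapezoids, called *cells*, that covers all generic points. Each cell $\sigma$ comes with the list $K(\sigma)$ of all objects of $X$ that meet it. Moreover:
>
> **(a)** Every cell with a nonempty list is contained in an object of $X$.
>
> **(b)** Fix a generic point $p$ that lies in exactly $d$ objects of $X$, and let $\sigma(p)$ be its cell. The expected number of these $d$ objects that do not contain $\sigma(p)$ is at most $d/2$.

### Construction

Put $X$ in uniformly random order $D_1,\dots,D_m$, and let $S_i=\{D_1,\dots,D_i\}$. Call a trapezoid of $\mathrm{VD}(S_i)$ *active* if it lies in at most 10 objects of $S_i$. Let $T_i$ be the set of active trapezoids. It depends only on the set $S_i$, and $T_0=\{\mathbb R^2\}$.

Step $i$ *destroys* every active trapezoid that $D_i$ meets, including those it contains. It *creates* the trapezoids of $\mathrm{VD}(S_i)$ that tile the same region. Those that now lie in 11 objects of $S_i$ are output as cells and never touched again. The others are active. After step $m$, all trapezoids of $T_m$ are also output as cells.

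Thus $\sigma(p)$ is the trapezoid containing $p$ just after the eleventh object containing $p$ is inserted. If there is no eleventh object, it is the trapezoid of $\mathrm{VD}(X)$ containing $p$.

### Proof of (a)

A cell either lies in 11 objects or belongs to $\mathrm{VD}(X)$. In the second case, apply (V1).

### Proof of (b)

Let $E_1,\dots,E_d$ be the objects containing $p$, in insertion order. By (V1), the first $\min(d,11)$ of them contain $\sigma(p)$. So assume $d\ge12$.

Let $S$ be the set of objects inserted up to and including $E_{11}$, so that $\sigma(p)\in\mathrm{VD}(S)$. Given $S$, the object $E_{12}$ is uniform among the $d-11$ remaining objects that contain $p$. The expectation in (b) therefore equals
$$(d-11)\,\Pr[\sigma(p)\not\subseteq E_{12}].$$

Let $S'=S\cup\{E_{12}\}$, and let $\tau$ be the trapezoid of $\mathrm{VD}(S')$ containing $p$. By (V1), $\tau\subseteq E_{12}$. If $E_{12}$ is not a definer of $\tau$, then (V2) gives $\tau=\sigma(p)$, and hence $\sigma(p)\subseteq E_{12}$.

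Permuting $E_1,\dots,E_{12}$ among their twelve positions in the order does not change $S'$. So, given $S'$, the object $E_{12}$ is uniform among the twelve members of $S'$ that contain $p$. The set $S'$ determines $\tau$ and its at most six definers. Hence
$$\Pr[\sigma(p)\not\subseteq E_{12}]\le 6/12,$$
which proves (b).

### Running time

*Implementation.* Each active trapezoid $\tau$ stores the list $K(\tau)$ of all objects of $X$ that meet it. Each object has pointers to the lists it belongs to.

In step $i$, cut each trapezoid met by $D_i$ into $O(1)$ pieces along $\partial D_i$ and the new walls. Then glue pieces across those parts of old walls that $\partial D_i$ has cut off from their vertex. The two old trapezoids beside such a wall lie in the same objects of $S_{i-1}$, so both are active if one is. The pieces to be glued become consecutive when we sort all pieces by top arc, bottom arc and $x$-coordinate.

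To get the list of a new trapezoid, filter the lists of the old trapezoids that contributed a piece to it. Each old list is read $O(1)$ times. The total time is therefore
$$O\Big(\sum_\tau\big(\log n+|K(\tau)|\big)\Big),\tag{1}$$
with one term for the initial trapezoid $\mathbb R^2$ and one for each creation of an active trapezoid.

*We have $|T_i|=O(ui)$ for $i\ge1$.* Each active trapezoid touches a vertex that is interior to at most 10 objects of $S_i$, and each vertex touches $O(1)$ trapezoids. There are $O(i)$ arc endpoints, so it remains to count the crossings of this kind.

Keep each object of $S_i$ independently with probability $1/2$. Such a crossing becomes a vertex of the union of the kept objects if its two objects are kept and the at most 10 covering objects are not. This has probability at least $2^{-12}$. That union has at most $ui$ vertices, so there are at most $2^{12}ui$ such crossings.

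*The number of terms in (1).* Let $c_i$ and $d_i$ be the numbers of active trapezoids created and destroyed in step $i$, and put $d_{m+1}=0$. By (V1) and (V2), a trapezoid $\tau\in T_i$ is created in step $i$ only if $D_i$ is one of its at most 6 definers or one of the at most 10 objects of $S_i$ containing it. Given $S_i$, this has probability at most $16/i$. Hence $\mathbb E\,c_i=O(u)$, and the $\log n$ terms in (1) have expected sum $O(um\log n)$.

*The list lengths in (1).* For $\tau\in T_i$, the list $K(\tau)$ has at most 10 members in $S_i$. Given $S_i$ with $i<m$, the next step destroys $\tau$ with probability $|K(\tau)\setminus S_i|/(m-i)$. So
$$\mathbb E\sum_{\tau\in T_i}|K(\tau)|\le O(ui)+m\,\mathbb E\,d_{i+1}.$$
Multiply by $16/i$ and sum over $i$. The lists of all created active trapezoids have expected total length at most
$$O(um)+16m\;\mathbb E\sum_{i=1}^m \frac{d_{i+1}}{i}.$$
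A trapezoid destroyed in step $i+1\ge2$ was created in some step $j$ with $1\le j\le i$. Therefore $\sum_i d_{i+1}/i\le\sum_j c_j/j$, and the right side has expectation $O(u\log n)$.

Thus (1) has expectation $O(um\log n)$. This also bounds the expected total size of the output. ∎

## 4. Finding the blue objects that meet a red one

> **Lemma 2.** Let $R,B\subseteq\mathcal D$ be disjoint sets of red and blue objects, with $m=|R|+|B|\ge1$. In $O(um\log^2 n)$ expected time we can report every blue object that meets a red object, together with one such red object.

*Proof.* Repeat the following round, with fresh randomness, until a round reports nothing.

1. Apply Lemma 1 to the red objects and the remaining blue objects.
2. For each cell $\sigma$:
   - if a red object contains $\sigma$, report all blue objects that meet $\sigma$;
   - if a red object meets $\sigma$, report all blue objects that contain $\sigma$.
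3. Delete the reported blue objects.

Step 2 scans each list a constant number of times. So a round takes $O(um\log n)$ expected time, whatever happened in earlier rounds.

*Correctness.* Every reported object meets the red object that caused the report.

Conversely, suppose that a remaining blue object $D$ meets a red object, and let $p$ be a generic point in both. By (a), some current object $C$ contains $\sigma(p)$. If $C$ is red, then $D$ is reported. If $C$ is blue, then $C$ is reported. So the algorithm does not stop while a red–blue intersection remains.

*Number of rounds.* For each blue object that meets a red one, fix a generic point that it shares with a red object. These at most $m$ points are used only in the analysis. Define the *weight* of such a point $p$ to be 0 if no remaining blue object contains $p$. Otherwise, its weight is the number of current objects of either colour that contain $p$. The total weight is initially at most $m^2$.

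Suppose that $p$ has positive weight after a round, and let $\sigma(p)$ be its cell in that round. A blue object meeting $\sigma(p)$ has survived, so no red object contains $\sigma(p)$. A red object meets $\sigma(p)$, so no surviving blue object contains $\sigma(p)$ either.

Hence the new weight counts only objects that contain $p$ but not $\sigma(p)$. By (b), its expectation given the earlier rounds is at most half the old weight. A weight of zero stays zero.

After $t$ rounds the expected total weight is therefore at most $m^22^{-t}$. If the total weight is zero, round $t+1$ reports nothing. By Markov's inequality, round $t+2$ takes place with probability at most $m^22^{-t}$. The expected number of rounds is thus at most
$$1+\sum_{t\ge0}\min(1,m^22^{-t})=O(\log n),$$
and the expected time is $O(um\log^2 n)$. ∎

## 5. Proof of the theorem

Apply Lemma 1 once to $\mathcal D$, and record for each object the cells it meets. These cells have two properties.

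- **(i)** Any two intersecting objects appear in a common list, because they share a generic point.
- **(ii)** Any two objects in a common list are at distance at most 2, because both meet an object that contains the cell.

Let $L_j$ be the set of objects at distance $j$ from the source, so that $L_0$ consists of the source. Given $L_0,\dots,L_j$, collect the cells met by objects of $L_j$, and scan the list of each such cell once. Let $B_j$ be the set of objects found that are not in $L_0\cup\dots\cup L_j$. By (i) and (ii),
$$L_{j+1}\subseteq B_j\subseteq L_{j+1}\cup L_{j+2}.$$
Lemma 2 with red set $L_j$ and blue set $B_j$ therefore returns exactly $L_{j+1}$, with a parent for each of its members. We stop when $L_{j+1}$ is empty. Objects that were never reached have infinite distance.

By (ii), each list is scanned for at most three values of $j$. Forming all the sets $B_j$ thus takes time linear in the size of the output of Lemma 1, which is $O(un\log n)$ in expectation. Finally,
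$$\sum_j\big(|L_j|+|B_j|\big)\le 3n,$$
so the calls to Lemma 2 take $O(un\log^2 n)$ expected time in total. ∎
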